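\documentclass[10pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,enumerate,a4wide}
\usepackage[round]{natbib}
\parskip\medskipamount

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\cS{\mathcal{S}}
\def\cL{\mathcal{L}}
\def\cG{\mathcal{G}}
\def\cA{\mathcal{A}}
\def\cT{\mathcal{T}}
\def\eps{\varepsilon}
\def\tv{_{\mathrm{TV}}}
\newcommand{\EX}{\mathrm{EX}}

\begin{document}

\title{A short proof of the mixing bound for\\ exclusion processes on hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Connor and Pymar bounded the $\eps$-mixing time of the $k$-particle exclusion process on a regular hypergraph, with conjugacy-invariant edge permutations, by a universal multiple of $\log(|V|/\eps)$ times the mixing time of two particles. We give a short, self-contained proof which uses neither the chameleon process nor the mixing time of four particles. It shows instead that the conditional law of one particle, given the history of the set occupied by the others, contracts in $\ell^2$. We also find that the original statement needs a correction: the bound is false when $(|V|,k)$ is $(7,3)$, $(7,4)$ or $(8,4)$, and in the degenerate case $(2,1)$. We prove it in every other case.
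\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite hypergraph with $n=|V|$ vertices, and let each edge $e$ carry a probability measure $f_e$ on the group $\cS_e$ of permutations of $e$. Elements of $\cS_e$ act on $V$ by fixing the vertices outside $e$. The \emph{$k$-particle exclusion process} $\EX(k,f,G)$ takes values in the set $\binom Vk$ of $k$-subsets of $V$, and evolves as follows:
\begin{enumerate}
\item the edges have independent Poisson clocks of rate 1;
\item at a ring of $e$, a permutation $\sigma$ is drawn from $f_e$ and the occupied set $A$ becomes $\sigma(A)$.
\end{enumerate}
The same dynamics on $k$-tuples of distinct vertices is the \emph{interchange process} $\mathrm{IP}(k,f,G)$. For a finite Markov process $X$ with transition probabilities $q_t$ and equilibrium $\pi$, we write
\[
T_X(\eps):=\inf\Big\{t\ge0:\ \max_a\|q_t(a,\cdot)-\pi\|\tv\le\eps\Big\}.
\]
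This vanishes for $\eps\ge1$, so we consider only $\eps\in(0,1)$. Our standing hypotheses are those of \citet{CP}.

\begin{assumption}\label{A}\
\begin{enumerate}
\item Every vertex lies in the same number $D$ of edges.
\item Each $f_e$ is invariant under conjugation in $\cS_e$.
\item The probability $\alpha_e$ that a sample from $f_e$ fixes a given vertex of $e$ is at most $1/5$.
\item $\mathrm{IP}(k,f,G)$ is irreducible for $1\le k\le n-1$.
\end{enumerate}
\end{assumption}

Since $\sigma$ and $\sigma^{-1}$ are conjugate, the exclusion processes have symmetric rates and uniform equilibrium. Throughout the paper we put
\[
T:=T_{\EX(2,f,G)}(1/4).
\]

\begin{thm}\label{T:main}
There is a universal constant $C$ with the following property. If $(f,G)$ satisfies Assumption~\ref{A}, $1\le k\le n-1$ and
\begin{equation}\label{e:exc}
(n,k)\notin\{(2,1),\,(7,3),\,(7,4),\,(8,4)\},
\end{equation}
then for all $\eps\in(0,1)$,
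\[
T_{\EX(k,f,G)}(\eps)\le C\log(n/\eps)\,T.
\]
\end{thm}

\begin{rmk}
Theorem~1.2 of \citet{CP} is this statement without condition \eqref{e:exc}. In that form it is false. The next proposition shows that all four pairs have to be removed, so Theorem~\ref{T:main} covers every $(n,k)$ for which the bound is true.
\end{rmk}

\begin{prop}\label{P:false}
For each of the four pairs in \eqref{e:exc} there is no constant $C$ such that $T_{\EX(k,f,G)}(1/4)\le CT$ for all $(f,G)$ on $n$ vertices satisfying Assumption~\ref{A}.
\end{prop}

\subsection{Background and connections with the literature}

\citet{Morris} introduced the chameleon process to study exclusion on the torus. \citet{Oliveira} used it to show that, on any weighted graph, exclusion mixes within $O(\log(n/\eps))$ mixing times of the random walk, and \citet{HP1} refined the method. For graphs there is now a second route, through the octopus inequality of \citet{CLR} and comparison of Dirichlet forms: see \citet{AK}, \citet{HKS} and \citet{Alon}. The last of these bounds the mixing time of exclusion by $O(\log n)$ relaxation times of the walk. That route controls the $\chi^2$-distance, for which Theorem~\ref{T:main} has no analogue. Indeed, if $V$ is the only edge and is shuffled uniformly, then $T$ is of order 1, while $n/2$ particles need time of order $n$ to mix in $\chi^2$.

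For hypergraphs, \citet{HP2} compare $k$ particles with two without using the chameleon process, provided that $k$ is small enough for interactions to be rare. The only argument we know for general $k$ is that of \citet{CP}. It builds a chameleon process from a system of `twin' permutations in order to pass from $k$ particles to four. It then passes from four to two by separate arguments for `easy' and `non-easy' hypergraphs. We use none of their results, and we do not recover their intermediate bounds for the interchange process or for four particles.

We do borrow three ideas. Following the squared $\ell^2$-norm of the conditional law of one card, given the paths of others, is the method by which \citet*{HMR} analyse the swap-or-not shuffle; see also \citet*{MRS}. Letting the particles mix before counting their encounters is taken from \citet{Oliveira}. Conjugating an edge permutation so that the other particles cannot see the change is taken from \citet{CP}: the coupling in our Lemma~\ref{L:edge} is a version of the one in their Lemma~4.3. The main new step is the treatment of edges of size four in Section~\ref{S:four}, which needs only two-particle estimates.

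\subsection{Heuristics and structure of the argument}

Hypergraphs of bounded size are dealt with by a little group theory, which is also where the exceptions arise.

\begin{lemma}\label{L:small}
For each $n\ge3$ there is a constant $C_n$ such that $T_{\EX(k,f,G)}(\eps)\le C_n\log(n/\eps)\,T$ for all $\eps\in(0,1)$ and all $1\le k\le n/2$ satisfying \eqref{e:exc}.
\end{lemma}

For large hypergraphs we compare two starting sets which differ in a single particle. Write $A_t$ for the exclusion process started from $A$, and $\cL[A_t]$ for its law.

\begin{lemma}\label{L:large}
There are universal constants $n_0,C_0,c_0>0$ such that, if $n\ge n_0$, $k\le n/2$ and $A,A'\in\binom Vk$ have $k-1$ common elements, then for all $t\ge0$,
\[
\|\cL[A_t]-\cL[A'_t]\|\tv\le C_0\sqrt n\,e^{-c_0t/T}.
\]
\end{lemma}

Here is the idea. Call the $k-1$ common particles \emph{black}, and observe the clocks and the black set. The two conditional laws of the remaining particle differ by a function $u_t$ on $V$, and each ring averages some of its values. If $u_t$ kept nearly all of its norm for a time of order $T$, then its values would have been carried around almost unchanged by the edge permutations. But after such a time any two of them are in nearly uniform position. The values on a typical edge are then far apart, and averaging them costs a fixed fraction of the norm.

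There is one obstacle. A double transposition on an edge of size four is determined by the image of one vertex. So if the edge holds exactly one black particle, it may happen that nothing is averaged. We show that on a large hypergraph this cannot be the situation all the time.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Taking complements turns $\EX(k,f,G)$ into $\EX(n-k,f,G)$, so we may suppose that $k\le n/2$. For $n<n_0$ apply Lemma~\ref{L:small}. For $n\ge n_0$, any two $k$-sets are joined by at most $k$ exchanges of one element. By Lemma~\ref{L:large} and the triangle inequality, the distance to equilibrium at time $t$ is at most $C_0n^{3/2}e^{-c_0t/T}$. This is below $\eps$ when $t=C\log(n/\eps)T$ and $C$ is large enough.
\end{proof}

Section~\ref{S:prelim} collects some standard tools and proves Proposition~\ref{P:false}. In Section~\ref{S:contract} we derive Lemma~\ref{L:large} from an estimate on how often two particles share a suitable edge, and that estimate is proved in Section~\ref{S:meet}. Section~\ref{S:small} contains the proof of Lemma~\ref{L:small}.

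\section{Preliminaries}\label{S:prelim}

\subsection{Graphical construction}\label{S:graphical}

By Assumption~\ref{A} there are no edges of size one, and a sample from $f_e$ sends $x\in e$ to any given other vertex of $e$ with probability $(1-\alpha_e)/(|e|-1)$. In Sections~\ref{S:contract} and~\ref{S:meet} it is convenient to let each edge ring at rate 2 and apply a permutation with law
\[
g_e:=\begin{cases}
\frac12\delta_{\mathrm{id}}+\frac12f_e&\text{if }|e|\ge4,\\[2pt]
(1-p_e)\delta_{\mathrm{id}}+p_e\,\mathrm{Unif}(\cS_e)&\text{if }|e|\le3,
\end{cases}
\qquad\text{where }p_e:=\frac{|e|(1-\alpha_e)}{2(|e|-1)}.
\]
For $|e|\in\{2,3\}$ we have $p_e\in[1/2,1]$. This change leaves the law of every exclusion process as it was. That is clear for edges with $|e|\ge4$. If $|e|\le3$, a subset of $e$ that can move is a singleton or the complement of one. It jumps to each other subset of its size at rate $2p_e/|e|=(1-\alpha_e)/(|e|-1)$, as it should.

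Let $I_{(s,t]}$ be the composition of the permutations applied during $(s,t]$, and put $I_t:=I_{(0,t]}$. Then $(I_t(A))_{t\ge0}$ is the exclusion process started from $A$, and maps belonging to disjoint time intervals are independent.

\subsection{Standard mixing estimates}

The following facts are well known \citep[see][]{LPW}; we include the short proofs. A \emph{pair} is an element of $\binom V2$, and two laws are \emph{within $\delta$} if their total variation distance is at most $\delta$.

\begin{prop}\label{P:pair}
Let $n\ge3$. Then $1/D\le4T$. Moreover, for each $\delta\in(0,1)$ there is $\kappa_\delta$, depending only on $\delta$, such that for all $t\ge\kappa_\delta T$ and all pairs $S,S'$,
\begin{equation}\label{e:pair}
\P[I_t(S)=S']\ge(1-\delta)\binom n2^{-1}.
\end{equation}
In particular, both $I_t(S)$ and $I_t^{-1}(S)$ are within $\delta$ of a uniform pair.
\end{prop}

\begin{proof}
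With the original clocks, a pair is untouched up to time $T$ with probability at least $e^{-2DT}$. So $e^{-2DT}\le1/4+1/3$, which gives $DT\ge1/4$.

Let $q_t$ be the kernel of $\EX(2,f,G)$. The largest distance between two of its rows is submultiplicative in $t$ and at most $1/2$ at time $T$, so it is at most $2^{-j}$ at any time $r\ge jT$. By symmetry and the Cauchy--Schwarz inequality,
\[
\binom n2q_{2r}(S,S')=\binom n2\sum_Uq_r(S,U)q_r(S',U)\ge\Big(\sum_U\min\{q_r(S,U),q_r(S',U)\}\Big)^2\ge(1-2^{-j})^2.\qedhere
\]
\end{proof}

\begin{prop}\label{P:gap}
Let $X$ have symmetric rates on $N$ states, and suppose that the transitions of rate at least $\rho$ connect the state space. Then $T_X(\eps)\le N^2\rho^{-1}\log(N/\eps)$.
\end{prop}

\begin{proof}
Let $L$ be the generator and let $h$ have sum zero. Applying Cauchy--Schwarz along a path gives $\sum_ah(a)^2\le N\max_{a,b}(h(a)-h(b))^2\le N^2\rho^{-1}\langle h,-Lh\rangle$. So the spectral gap is at least $\rho/N^2$, and the distance to equilibrium at time $t$ is at most $\sqrt Ne^{-\rho t/N^2}$.
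\end{proof}

\subsection{Failure of the bound in the exceptional cases}

\begin{proof}[Proof of Proposition~\ref{P:false}]
If $n=2$ then $\EX(2,f,G)$ has only one state, so $T=0$, whereas $T_{\EX(1,f,G)}(1/4)>0$.

For the other cases, take $V=\F_2^3$ or $V=\F_2^3\setminus\{0\}$, and let $E$ be the set of affine planes contained in $V$. There are 14 or 7 of these, and $G$ is regular of degree 7 or 4. Given $\eta\in(0,1/2)$, let $f_e$ choose a uniform 4-cycle with probability $\eta$, and a uniform double transposition otherwise. No vertex of $e$ is ever fixed. The 4-cycles generate $\cS_e$ and any two vertices share an edge, so Assumption~\ref{A} holds.

Let $x,y,y'\in V$ be distinct. Of the three planes through $y$ and $y'$, exactly one contains $x$, and at most one is not contained in $V$. So some edge contains $y$ and $y'$ but not $x$, and $\{x,y\}$ jumps to $\{x,y'\}$ at rate at least $1/6$. By Proposition~\ref{P:gap}, $T$ is bounded uniformly in $\eta$.

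Now write an edge as $e=\{\ell=1\}$, with $\ell$ an affine function. Its double transpositions are the maps $x\mapsto x+\ell(x)v$ with $v\ne0$ parallel to $e$. These are affine bijections of $\F_2^3$ which preserve $V$, and so they send edges to edges. Hence $\EX(4,f,G)$, started from an edge, remains an edge until a 4-cycle is used. Only a fraction $14/70=7/35=1/5$ of the 4-sets are edges, so the distance to equilibrium at time $t$ is at least $e^{-14\eta t}-1/5$. It follows that $T_{\EX(4,f,G)}(1/4)\ge1/(20\eta)$. Letting $\eta\to0$ settles $(8,4)$ and $(7,4)$, and $(7,3)$ follows by taking complements.
\end{proof}

\begin{rmk}
\citet{CP} treat small hypergraphs through their Lemma~4.4, which compares $k$ particles with $k-1$ by a coupling. On edges of size four, that coupling needs the two unmatched particles to have a fair chance of meeting on an edge that holds none of the matched ones. In our examples this never happens while one of the two configurations is a plane, because two planes meet in an even number of points.
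\end{rmk}

\section{From $k$-particle exclusion to meetings of two particles}\label{S:contract}

In this section we prove Lemma~\ref{L:large}. Say that an edge $e$ is \emph{free} for a set $B\subseteq V$ if $|e|\ne4$ or $e\cap B=\varnothing$. For distinct $x,y\notin B$, define
\[
w_t^B(x,y):=\sum_{e\in E}\frac1{|e|}\,\P\big[I_t(x),I_t(y)\in e,\ e\text{ is free for }I_t(B)\big].
\]
The estimate that we need is the following, which is proved in Section~\ref{S:meet}.

\begin{lemma}\label{L:meet}
There are universal constants $n_0,\kappa,c_1>0$ such that the following holds for $n\ge n_0$ and $t\ge\kappa T$. If $\{x\}$, $B$ and $W$ are disjoint subsets of $V$ with $|B|\le n/2$ and $|W|\ge n/4$, then
\[
\sum_{y\in W}w_t^B(x,y)\ge c_1D.
\]
\end{lemma}

\subsection{The effect of one ring}

Let $B\subseteq V$ and $u:V\to\mathbb R$, and write $\|u\|^2=\sum_xu(x)^2$. For an edge $e$ and $\sigma\sim g_e$, set
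\[
u^{e,B'}:=\E\big[u\circ\sigma^{-1}\,\big|\,\sigma(B)=B'\big],\qquad
Q_e(B,u):=\E\big\|u\circ\sigma^{-1}-u^{e,\sigma(B)}\big\|^2=\|u\|^2-\E\big\|u^{e,\sigma(B)}\big\|^2 .
\]
Thus $Q_e(B,\cdot)$ is a non-negative quadratic form. It is a sum of expected conditional variances, one for each vertex of $e$, and so is at most $\sum_{x\in e}u(x)^2$. By regularity,
\begin{equation}\label{e:Q}
Q(B,u):=2\sum_{e\in E}Q_e(B,u)\le2D\|u\|^2 .
\end{equation}

\begin{lemma}\label{L:edge}
If $e$ is free for $B$, then
\[
Q_e(B,u)\ge\frac1{180|e|}\sum_{\{x,y\}\subseteq e\setminus B}(u(x)-u(y))^2 .
\]
\end{lemma}

\begin{proof}
Fix distinct $x,y\in e\setminus B$ and let $\tau$ be the transposition $(x\ y)$. We first couple two samples $\sigma,\sigma'$ from $g_e$ so that
\begin{equation}\label{e:couple}
\P\big[\sigma(B)=\sigma'(B),\ \sigma(x)=\sigma'(y)\big]\ge1/90 .
\end{equation}
If $|e|\le3$, then with probability $p_e\ge1/2$ take $\sigma$ uniform and $\sigma'=\sigma\circ\tau$; otherwise let both be the identity.

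If $|e|\ge4$, take $\sigma'=\tau\circ\sigma\circ\tau$. Let $F$ be the event that $\sigma(\{x,y\})$ is disjoint from $\{x,y\}$. Under $f_e$, each of $\sigma(x)$ and $\sigma(y)$ lies in $\{x,y\}$ with probability at most $\alpha_e+(1-\alpha_e)/3\le7/15$. So under $g_e$ we have $\P[F]\ge1/30$. On $F$ we have $\sigma'(y)=\sigma(x)$. Also $\sigma'(B)=\tau(\sigma(B))$, which equals $\sigma(B)$ whenever the pair $\sigma^{-1}(\{x,y\})$ lies inside $B$ or inside $V\setminus B$. Given $F$, this pair is uniform among the pairs in $e\setminus\{x,y\}$, by conjugation invariance. If $|e|=4$ it lies inside $V\setminus B$, since $e$ is free. If $|e|\ge5$ it is of the required kind with probability at least $1/3$, since any three vertices include such a pair. This proves \eqref{e:couple}.

Put $\phi(x):=\E\big[(u(x)-u^{e,\sigma(B)}(\sigma(x)))^2\big]$, so that $Q_e(B,u)=\sum_{x\in e}\phi(x)$. On the event in \eqref{e:couple}, the numbers $u^{e,\sigma(B)}(\sigma(x))$ and $u^{e,\sigma'(B)}(\sigma'(y))$ are equal. Hence $(u(x)-u(y))^2/90\le2\phi(x)+2\phi(y)$, and summing over pairs gives the result.
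\end{proof}

\subsection{Contraction of the conditional law}

Given $B$ and $u$, let $B_t:=I_t(B)$. Let $\cG_t$ be the $\sigma$-field generated by the clocks up to time $t$ and the path $(B_r)_{r\le t}$, and define
\[
v_t:=u\circ I_t^{-1},\qquad u_t:=\E[v_t\,|\,\cG_t].
\]
Given $\cG_t$, the permutations used up to time $t$ are still independent: each is conditioned only on carrying one given set to another. Hence $(B_t,u_t)$ is a Markov process which, when $e$ rings and $\sigma$ is applied, jumps from $(B,u)$ to $(\sigma(B),u^{e,\sigma(B)})$. Edges ring at rate 2, and $\|v_t\|=\|u\|$, so
\begin{equation}\label{e:Delta}
\Delta(t):=\E\|v_t-u_t\|^2=\|u\|^2-\E\|u_t\|^2=\int_0^t\E\,Q(B_r,u_r)\,dr .
\end{equation}
In particular $\Delta$ is non-decreasing.

\begin{lemma}\label{L:contract}
Let $n\ge n_0$ and $|B|\le n/2$, and suppose that $u$ vanishes on $B$ and has sum zero. Then, with $t_1:=(\kappa+4)T$,
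\[
\E\|u_{t_1}\|^2\le(1-c_1/540)\,\|u\|^2 .
\]
\end{lemma}

\begin{proof}
Let $t\ge\kappa T$. Applying Lemma~\ref{L:edge} to $(B_t,v_t)$ gives
\[
\E\,Q(B_t,v_t)\ge\frac1{180}\sum_{x\notin B}\ \sum_{y\notin B\cup\{x\}}w_t^B(x,y)\,(u(x)-u(y))^2 .
\]
Let $\theta$ be a median of $u$ on $V\setminus B$. If $x\notin B$ and $u(x)>\theta$, then the set $W=\{y\notin B:u(y)\le\theta\}$ has at least $n/4$ elements, and each of them has $|u(x)-u(y)|\ge|u(x)-\theta|$. The case $u(x)<\theta$ is symmetric. By Lemma~\ref{L:meet}, and since $u$ has sum zero on $V\setminus B$,
\begin{equation}\label{e:lower}
\E\,Q(B_t,v_t)\ge\frac{c_1D}{180}\sum_{x\notin B}(u(x)-\theta)^2\ge\frac{c_1D}{180}\|u\|^2 .
\end{equation}
On the other hand, the form $Q(B_t,\cdot)$ is $\cG_t$-measurable and $v_t-u_t$ has conditional mean zero. So by \eqref{e:Q},
\begin{equation}\label{e:upper}
\E\,Q(B_t,v_t)=\E\,Q(B_t,u_t)+\E\,Q(B_t,v_t-u_t)\le\E\,Q(B_t,u_t)+2D\Delta(t).
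\end{equation}
Integrate \eqref{e:lower} and \eqref{e:upper} over $[\kappa T,\kappa T+1/D]$, an interval which ends by time $t_1$ because $1/D\le4T$. Using \eqref{e:Delta}, we obtain $c_1\|u\|^2/180\le3\Delta(t_1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:large}]
Write $A=B\cup\{x\}$ and $A'=B\cup\{y\}$, and take $u=\mathbf 1_{\{x\}}-\mathbf 1_{\{y\}}$. Each $u_t$ vanishes on $B_t$ and has sum zero, so Lemma~\ref{L:contract} and the Markov property give
\[
\E\|u_t\|^2\le2(1-c_1/540)^{\lfloor t/t_1\rfloor}.
\]
For any $h:\binom Vk\to[0,1]$,
\[
\E\big[h(I_t(A))-h(I_t(A'))\big]=\E\sum_{z\notin B_t}v_t(z)\,h(B_t\cup\{z\})=\E\sum_{z\notin B_t}u_t(z)\,h(B_t\cup\{z\})\le\sqrt{n\,\E\|u_t\|^2}.
\]
Maximising over $h$ completes the proof.
\end{proof}

\section{From meetings to 2-particle exclusion}\label{S:meet}

We now prove Lemma~\ref{L:meet}. Let $\delta\in(0,1/4)$ be a small universal constant, to be fixed in Section~\ref{S:four}; the constants implicit in $O(\delta)$ are absolute. Take $n_0=\lceil1/\delta\rceil$, $s=\kappa_\delta T$ and $\kappa=2\kappa_\delta+4$, so that $t\ge2s+1/D$. Shrinking $W$ only decreases the sum in the lemma, so we may assume that $|W|=\lceil n/4\rceil$. Let $E_4$ be the set of edges of size four. Recalling that $\sum_e|e|=nD$, we split into two cases.

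\subsection{Hypergraphs with many edges of size other than four}

Suppose that $\sum_{e\notin E_4}|e|\ge\delta nD$. Edges outside $E_4$ are always free, so \eqref{e:pair} gives at once
\[
\sum_{y\in W}w_t^B(x,y)\ge\frac n4\sum_{e\notin E_4}\frac{1-\delta}{|e|}\cdot\frac{|e|(|e|-1)}{n(n-1)}\ge\frac{1-\delta}{8n}\sum_{e\notin E_4}|e|\ge\frac{\delta(1-\delta)}8\,D .
\]

\subsection{Hypergraphs with almost all edges of size four}\label{S:four}

In the remaining case, $|E_4|\ge(1-\delta)nD/4$. Call $e\in E_4$ \emph{good} if it contains $I_t(x)$, meets $I_t(W)$ and misses $I_t(B)$. Each good edge contributes at least $1/4$ to the sum in Lemma~\ref{L:meet}, so it suffices to show that the expected number of good edges is at least a constant times $D$.

The plan is to trace an edge at $I_t(x)$ back in time until its vertices are spread out, and then to put suitable particles at those vertices by three separate rings. Write $I_t=J\circ K\circ I$, where
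\[
I:=I_s,\qquad K:=I_{(s,\,s+1/D]},\qquad J:=I_{(s+1/D,\,t]}.
\]
These maps are independent, and \eqref{e:pair} applies to both $I$ and $J$. Put $z:=I(x)$ and make the following random choices, none of which involves the interval $(s,s+1/D]$:
\begin{itemize}
\item $e_0$ is uniform among the $D$ edges containing $J(z)$;
\item $(y_1,y_2,y_3)$ is a uniform ordering of $J^{-1}(e_0)\setminus\{z\}$ if $e_0\in E_4$, and is $(z,z,z)$ otherwise;
\item for $i=1,2,3$ independently, $e_i$ is uniform among the $D$ edges containing $y_i$.
\end{itemize}
Let $\cA$ be the event that
\begin{enumerate}[(i)]
\item $e_0,e_1,e_2,e_3\in E_4$;
\item $e_1$ meets $I(W)$, and neither $e_2$ nor $e_3$ is contained in $I(B)$;
\item the sets $\{z\},e_1,e_2,e_3$ are pairwise disjoint.
\end{enumerate}

\begin{lemma}\label{L:A}
$\P[\cA]\ge1/16-O(\delta)$.
\end{lemma}

\begin{proof}
(i) For $y\ne z$ and $i\in\{1,2,3\}$, estimate \eqref{e:pair} gives
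\[
\P[e_0\in E_4,\ y_i=y\,|\,I]=\frac1{3D}\sum_{e\in E_4}\P\big[J(\{z,y\})\subseteq e\,\big|\,I\big]\ge\frac{|E_4|}{3D}\cdot\frac{6(1-\delta)}{\binom n2}\ge\frac{(1-\delta)^2}{n-1}.
\]
So, given $I$, we have $e_0\in E_4$ with probability $1-O(\delta)$, and $y_i$ is within $O(\delta)$ of a uniform vertex. A uniform edge at a uniform vertex equals $e$ with probability $|e|/(nD)$, and is therefore within $\delta$ of the uniform law $\nu$ on $E_4$. Hence
\begin{equation}\label{e:ei}
\text{given $I$, each of $e_1,e_2,e_3$ is within $O(\delta)$ of $\nu$.}
\end{equation}
In particular, (i) fails with probability $O(\delta)$.

(ii) Fix $e\in E_4$. If $e\subseteq I(B)$, then $I^{-1}$ sends a given pair in $e$ into $B$, which has probability at most $1/4+\delta$. Next, each of the six pairs in $e$ has exactly one point in $I(W)$ with probability at least $(1-\delta)|W|(n-|W|)/\binom n2\ge\frac38(1-\delta)$. At most four of them can have this property together, and none has it if $e$ misses $I(W)$. So $e$ meets $I(W)$ with probability at least $\frac64\cdot\frac38(1-\delta)=\frac9{16}(1-\delta)$. By \eqref{e:ei}, (ii) fails with probability at most
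\[
\tfrac7{16}+\tfrac14+\tfrac14+O(\delta)=\tfrac{15}{16}+O(\delta).
\]

(iii) A sample from $\nu$ contains a given vertex with probability at most $D/|E_4|=O(\delta)$. So $\P[z\in e_i]=O(\delta)$ by \eqref{e:ei}. Now fix $1\le i<j\le3$. The random choices depend on $I$ only through $z$; let $h(v)$ be the probability that $e_0\in E_4$ and $e_i\cap e_j\ne\varnothing$ when they are made with $z=v$.

Suppose for a moment that $z$ is uniform and independent of $J$. Then $J(z)$ is also independent of $J$, and hence so is $(e_0,J(y_1),J(y_2),J(y_3))$. Given $e_0\in E_4$, the pair $\{y_i,y_j\}$ is thus the image under $J^{-1}$ of a pair independent of $J$, and is within $\delta$ of uniform. Up to order, $e_i$ and $e_j$ are then within $O(\delta)$ of two independent samples from $\nu$, which intersect with probability at most $4D/|E_4|$. This shows that $\frac1n\sum_vh(v)=O(\delta)$.

Returning to $z=I(x)$, take any $x'\ne x$. Since $I(\{x,x'\})$ is within $\delta$ of a uniform pair,
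\[
\E\,h(z)\le\E\big[h(I(x))+h(I(x'))\big]\le\frac2n\sum_vh(v)+2\delta=O(\delta).
\]
So (iii) fails with probability $O(\delta)$, and a union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:meet} in the remaining case]
Fix $\delta$ so small that $\P[\cA]\ge1/20$. Condition on $I,J,e_0,y_1,y_2,y_3$, and let $\cT$ be the set of possible values of $(e_1,e_2,e_3)$ for which $\cA$ holds. Then $\cA$ has conditional probability $|\cT|/D^3$.

For each triple in $\cT$, use (ii) to pick $x_1\in e_1\cap I(W)$, $x_2\in e_2\setminus I(B)$ and $x_3\in e_3\setminus I(B)$. Consider the event that, during $(s,s+1/D]$,
\begin{itemize}
\item each $e_i$ rings exactly once, and its permutation sends $x_i$ to $y_i$;
\item no other edge meeting $\{z\}\cup e_1\cup e_2\cup e_3$ rings.
\end{itemize}
At most $13D$ edges are involved, each ringing a Poisson$(2/D)$ number of times. For $e\in E_4$, a sample from $g_e$ sends any vertex of $e$ to any vertex of $e$ (possibly the same one) with probability at least $\frac12\cdot\frac45\cdot\frac13=\frac2{15}$. So the event has probability at least $c_2/D^3$, where $c_2:=e^{-26}(4/15)^3$.

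On this event $K(z)=z$ and $K(x_i)=y_i$, by (iii). Thus $e_0=J\circ K(\{z,x_1,x_2,x_3\})$, which is good. Different triples give disjoint events, because $e_i$ is the only edge at $y_i$ to ring. Summing over $\cT$ and removing the conditioning, we get
\[
\P[e_0\text{ is good}]\ge c_2\,\P[\cA]\ge c_2/20 .
\]
Given $I$, $K$ and $J$, no edge is chosen as $e_0$ with probability more than $1/D$. The expected number of good edges is therefore at least $c_2D/20$.
\end{proof}

\section{From $k$-particle exclusion to 2-particle exclusion for small hypergraphs}\label{S:small}

It remains to prove Lemma~\ref{L:small}. The next lemma is a close relative of Jordan's classical results on primitive groups with an element of small support \citep[see][Section~3.3]{DM}. We prove it directly.

\begin{lemma}\label{L:group}
Let $n\ge3$, and let $H\le\cS_V$ be transitive on pairs and contain a non-identity conjugacy class of $\cS_e$, for some $e\subseteq V$. Then $H$ is transitive on $\binom Vk$ for each $1\le k\le n/2$, except possibly when $(n,k)$ is $(7,3)$ or $(8,4)$.
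\end{lemma}

\begin{proof}
If $V$ were not a single orbit, then an orbit would split some pairs but not others. So we may assume that $k\ge3$ and $n\ge6$.

Suppose that $H$ contains a transposition or a 3-cycle. By conjugation, every pair $\{x,y\}$ lies in the support of such an element. Given any set $A$ containing $x$ but not $y$, a power of this element sends $A$ to $(A\setminus\{x\})\cup\{y\}$. So $H$ is transitive on $\binom Vk$.

Otherwise, since the given class generates a non-trivial normal subgroup of $\cS_e$, we must have $|e|=4$, and $H$ contains the three double transpositions on $e$. Call the images of $e$ under $H$ \emph{blocks}. Then $H$ contains the double transpositions on every block, each pair lies in the same number $\lambda\ge1$ of blocks, and each vertex lies in $\lambda(n-1)/3$ blocks. Two blocks cannot share exactly three points or exactly one, because
\[
(1\,2)(3\,4)\cdot(1\,2)(3\,5)\qquad\text{and}\qquad\big((1\,2)(3\,4)\cdot(1\,5)(6\,7)\big)^2
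\]
are 3-cycles. So every other block through a given vertex of $e$ contains exactly one further vertex of $e$. Counting these blocks gives $\lambda(n-1)/3-1=3(\lambda-1)$, that is, $n=10-6/\lambda$. Moreover the $\lambda$ blocks through a pair are otherwise disjoint, so $2\lambda\le n-2$. As $n\ge6$, the only solutions are $(n,\lambda)=(7,2)$ and $(8,3)$.

Finally, when $n=8$ we have $2\lambda=n-2$, so every 3-set lies in a block. The group $H$ is transitive on blocks, and the double transpositions on a block act transitively on its 3-subsets. Hence $H$ is transitive on $\binom V3$, and only $(7,3)$ and $(8,4)$ remain.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:small}]
We use the original clocks and the laws $f_e$. Put $\rho:=(10\cdot2^n\,n!\,T)^{-1}$, and let $H$ be generated by the permutations $\sigma$ with $f_e(\sigma)\ge\rho$ for some $e$. There are at most $2^nn!$ choices of $(e,\sigma)$, so with probability at least $9/10$ only elements of $H$ are applied up to time $T$. By the definition of $T$, every orbit of $H$ on pairs has uniform measure at least $9/10-1/4>1/2$. So $H$ is transitive on pairs.

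In particular some generator is not the identity, and its whole conjugacy class in the relevant $\cS_e$ lies in $H$. By Lemma~\ref{L:group}, $H$ is transitive on $\binom Vk$. The transitions of $\EX(k,f,G)$ of rate at least $\rho$ therefore connect its state space, and Proposition~\ref{P:gap} gives
\[
T_{\EX(k,f,G)}(\eps)\le4^n\rho^{-1}\log(2^n/\eps)\le C_n\log(n/\eps)\,T.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem[Alon(2026)]{Alon}
Alon, G. (2026). Spectral comparison on Specht modules and mixing of the interchange process. arXiv:2610.22151.

\bibitem[Alon and Kozma(2020)]{AK}
Alon, G. and G. Kozma (2020). Comparing with octopi. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56, 2672--2685.

\bibitem[Caputo et~al.(2010)Caputo, Liggett and Richthammer]{CLR}
Caputo, P., T.~M. Liggett and T. Richthammer (2010). Proof of Aldous' spectral gap conjecture. \emph{J. Amer. Math. Soc.} 23, 831--851.

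\bibitem[Connor and Pymar(2019)]{CP}
Connor, S.~B. and R.~J. Pymar (2019). Mixing times for exclusion processes on hypergraphs. \emph{Electron. J. Probab.} 24, paper no.~73. Statement numbers refer to arXiv:1606.02703.

\bibitem[Dixon and Mortimer(1996)]{DM}
Dixon, J.~D. and B. Mortimer (1996). \emph{Permutation Groups}. Springer.

\bibitem[Hermon et~al.(2026)Hermon, Kozma and Salez]{HKS}
Hermon, J., G. Kozma and J. Salez (2026). Universality of cutoff for the exclusion process. arXiv:2609.31187.

\bibitem[Hermon and Pymar(2020)]{HP1}
Hermon, J. and R. Pymar (2020). The exclusion process mixes (almost) faster than independent particles. \emph{Ann. Probab.} 48. arXiv:1808.10846.

\bibitem[Hermon and Pymar(2021)]{HP2}
Hermon, J. and R. Pymar (2021). A direct comparison between the mixing time of the interchange process with ``few'' particles and independent random walks. arXiv:2105.13486.

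\bibitem[Hoang et~al.(2012)Hoang, Morris and Rogaway]{HMR}
Hoang, V.~T., B. Morris and P. Rogaway (2012). An enciphering scheme based on a card shuffle. In \emph{Advances in Cryptology -- CRYPTO 2012}. arXiv:1208.1176.

\bibitem[Levin et~al.(2009)Levin, Peres and Wilmer]{LPW}
Levin, D.~A., Y. Peres and E.~L. Wilmer (2009). \emph{Markov Chains and Mixing Times}. American Mathematical Society.

\bibitem[Morris(2006)]{Morris}
Morris, B. (2006). The mixing time for simple exclusion. \emph{Ann. Appl. Probab.} 16, 615--635.

\bibitem[Morris et~al.(2009)Morris, Rogaway and Stegers]{MRS}
Morris, B., P. Rogaway and T. Stegers (2009). How to encipher messages on a small domain. In \emph{Advances in Cryptology -- CRYPTO 2009}.

\bibitem[Oliveira(2013)]{Oliveira}
Oliveira, R.~I. (2013). Mixing of the symmetric exclusion processes in terms of the corresponding single-particle random walk. \emph{Ann. Probab.} 41, 871--913.

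\end{thebibliography}

\end{document}
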